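\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{preg}[lema]{Question}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{teoA}{Theorem \ref{Finite}}
\newtheorem*{teoB}{Theorem \ref{Retracts}}
\newtheorem*{teoC}{Theorem \ref{Example}}
\newtheorem*{teoD}{Theorem \ref{Undecidable}}

\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aug}{aug}

\begin{document}

\title[Two-dimensional polyhedra with the fixed point property]{Which two-dimensional polyhedra have the fixed point property?}
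\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bing space is a compact two-dimensional polyhedron with the fixed point property which is not rationally acyclic. Barmak and Sadofschi Costa proved that its fundamental group cannot be abelian, and Sadofschi Costa gave a sufficient condition for a finite group to occur. We give a necessary and sufficient condition, and we show by an example that the earlier condition is not necessary. The abelian theorem is extended to a large class of finite and infinite groups. For two-dimensional polyhedra with finite fundamental group, the fixed point property is decidable and depends only on the group and the Euler characteristic. For arbitrary two-dimensional polyhedra it is undecidable.
\end{abstract}

\subjclass[2020]{55M20, 57K20, 57M05, 20J05, 20F10}

\keywords{Fixed point property, two-dimensional complexes, Reidemeister trace, Schur multiplier, undecidability.}

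\maketitle

\section{Introduction}

A space has the \textit{fixed point property} if each of its self-maps fixes a point. Rationally acyclic compact polyhedra have this property, by the Lefschetz theorem. R.H. Bing \cite{Bing} asked in 1969 whether a compact two-dimensional polyhedron with the fixed point property can have even Euler characteristic. Following Barmak and Sadofschi Costa \cite{BS}, we call a compact two-dimensional polyhedron $X$ with the fixed point property a \textit{Bing space} when $\wt H_*(X;\Q)\neq 0$.

\begin{preg}\label{Q1}
Which groups are fundamental groups of Bing spaces?
\end{preg}

The main theorem of \cite{BS} says that abelian groups are not. Groups with trivial Schur multiplier $H_2(G)$, dihedral groups, $A_4$, $S_4$ and $A_5$ are also excluded there. The proofs for groups with nontrivial multiplier depend on the homotopy classification of $2$-complexes, which is available for few groups.

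Bing's question was then answered affirmatively by Sadofschi Costa \cite{SC}. Let $G$ be a finite group and let $d_1\mid\dots\mid d_k$ be the invariant factors of $H_2(G)$. A presentation of $G$ has at least $k$ more relators than generators. It is \textit{efficient} if the difference is exactly $k$, and $G$ is efficient if it has such a presentation. When $k\geq 1$, $G$ is a \textit{Bing group} if $\tr(H_2(\phi)\otimes\Z_{d_1})\neq -1$ for every endomorphism $\phi$ of $G$.

\begin{teo}[Sadofschi Costa]\label{TeoSC}
The standard complex of an efficient presentation of a Bing group is a Bing space. There are efficient Bing groups of orders $16$ and $243$.
\end{teo}

In these complexes every self-map has nonzero Lefschetz number. The simplest answer to Question \ref{Q1} for finite groups would be a converse to this theorem.

\begin{preg}\label{Q2}
If the fundamental group of a Bing space is finite, must it be a Bing group?
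\end{preg}

To each endomorphism $\phi$ of an efficient finite group $G$ we attach an invariant $\rho_G(\phi)$, which refines the number $1+\tr(H_2(\phi)\otimes \Z_{d_1})$. It is the alternating trace of $\phi$ on the first three terms of a free resolution, taken modulo twisted conjugacy and a certain ideal of $\Z G$. It depends only on $G$ and $\phi$, and it is computed from an efficient presentation by linear algebra. Our main result describes all the Bing spaces with finite fundamental group.

\begin{teoA}
Let $X$ be a compact connected two-dimensional polyhedron with finite fundamental group $G$, and let $k$ be the number of invariant factors of $H_2(G)$. Then $X$ is a Bing space if and only if $k\geq 1$, $\chi(X)=k+1$ and $\rho_G(\phi)\neq 0$ for every endomorphism $\phi$ of $G$.

Hence a finite group $G$ is the fundamental group of a Bing space if and only if $G$ is efficient, $H_2(G)\neq 0$ and $\rho_G$ never vanishes.
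\end{teoA}

In particular $G$ and $\chi(X)$ determine whether $X$ has the fixed point property, although they do not determine its homotopy type. This consequence holds for all virtually polycyclic groups (Corollary \ref{Polycyclic}). That efficiency is necessary was proved in \cite[Corollary 3.8]{BS}. We do not address the separate problem of deciding which finite groups are efficient.

The underlying criterion, Theorem \ref{Criterion}, applies to infinite groups too. It gives the following extension of the main theorem of \cite{BS}. By a \textit{split metacyclic} group we mean a semidirect product of two finite cyclic groups.

\begin{teoB}
Let $G$ be a group with a retract $H$ which is a finite direct product of split metacyclic groups. Suppose that $H_2(H)\neq 0$ and that every prime $p$ for which $H_2(G)$ has $p$-torsion divides $|H_2(H)|$. Then there are no Bing spaces with fundamental group $G$.
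\end{teoB}

Non-cyclic finite abelian groups are obtained by taking $H=G$. For them, as for all metacyclic groups, $\rho_G$ carries the same information as the Lefschetz number. This is not so in general, and the answer to Question \ref{Q2} is negative.

\begin{teoC}
There is a Bing space of Euler characteristic $2$ whose fundamental group is finite and is not a Bing group. It has a self-map with Lefschetz number zero.
\end{teoC}

When the fundamental group is finite, our criterion is an algorithm (Corollary \ref{Algorithm}). The last section shows that no algorithm works for all groups.

\begin{teoD}
There is no algorithm which decides whether a finite two-dimensional simplicial complex has the fixed point property.
\end{teoD}

The starting point is the observation in \cite[Section 3]{BS}, which goes back to Waggoner, that a primitive spherical homology class can be used to remove fixed points. Here we use all of $\pi_2(X)$ and determine its exact effect on the Reidemeister trace. Altering a map on top cells by spheres is a classical device; see \cite{Kaya} for a recent use of it to prescribe Reidemeister traces on $Y\vee S^2$. The ideal which appears is the Fox ideal of two-dimensional homotopy theory \cite{Lustig}. No homotopy classification is needed.

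\section{Preliminaries}

Polyhedra are compact and connected, presentations are finite, modules are left modules and $[a,b]=aba^{-1}b^{-1}$. We write $\Z_d=\Z/d\Z$ for $d\geq 0$, and $\aug:\Z G\to\Z$ for the augmentation. The Lefschetz and Nielsen numbers of a map $f$ are $L(f)$ and $N(f)$. Both are preserved by homotopies and by conjugation with homotopy equivalences \cite[Chapter I]{JiangBook}.

A point of $X$ is a \textit{global separating point} if its removal disconnects $X$, and a \textit{local separating point} if its removal disconnects some connected open neighborhood. We use the Main Theorem and Theorem 7.1 of \cite{Jiang}, in the form given in \cite[Theorems 4.1 and 2.2]{BS}.

\begin{teo}[Jiang]\label{TeoJiang}
Let $X$ and $Y$ be polyhedra.

(i) If $X$ has no local separating points and is not a surface, with or without boundary, then each $f:X\to X$ is homotopic to a map with exactly $N(f)$ fixed points.

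(ii) If $X$ has the fixed point property and no global separating points, and $Y\simeq X$, then $Y$ has the fixed point property.
\end{teo}

\begin{lema}\label{Plus}
From a finite connected two-dimensional simplicial complex $K$ one can construct another one, $K^+\simeq K$, which has no local separating points and is not a surface.
\end{lema}
\begin{proof}
For each pair of distinct edges $vu$, $vu'$ of $K$ with a common vertex, add a new vertex $z$ and the triangles $vuz$, $vu'z$. Do this three times for each pair. The result collapses to $K$. All its vertex links are connected, each edge lies in a triangle, and each edge of $K$ lies in at least three.
\end{proof}

Let $\phi$ be an endomorphism of a group $G$. Denote by $\Z G_\phi$ the quotient of $\Z G$ by the additive subgroup generated by the elements $\phi(\lambda)\mu-\mu\lambda$, with $\lambda,\mu\in\Z G$. It is the free abelian group on the classes of the relation $g\sim\phi(h)gh^{-1}$. If $I$ is an ideal, $\Z G_\phi/I$ is the quotient by the image of $I$.

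An additive map $u$ between modules is \textit{$\phi$-linear} if $u(\lambda x)=\phi(\lambda)u(x)$. A $\phi$-linear endomorphism of a finitely generated free module has a trace in $\Z G_\phi$, the sum of its diagonal entries. If one of two maps $u,v$ between such modules is linear and the other is $\phi$-linear, then $\tr(uv)=\tr(vu)$.

Every two-dimensional polyhedron is homotopy equivalent to the standard complex $K_\PP$ of a presentation $\PP$ of its fundamental group $G$. Maps between standard complexes will be cellular, so they preserve the vertex. Every homomorphism of fundamental groups is induced by such a map. Let $C_*$ be the cellular chain complex of the universal cover of $K_\PP$. We identify $\pi_2(K_\PP)$ with the kernel of $\partial_2:C_2\to C_1$. A self-map $f$ inducing $\phi$ gives a $\phi$-linear chain map $f_*:C_*\to C_*$, and its \textit{Reidemeister trace} is
$$R(f)=\tr f_0-\tr f_1+\tr f_2\in\Z G_\phi .$$
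It is invariant under based homotopy. By the theorem of Reidemeister and Wecken, its coefficients are the indices of the fixed point classes of $f$ (see \cite{Husseini,Geoghegan}). Thus $\aug R(f)=L(f)$, and $N(f)=0$ if and only if $R(f)=0$.

\begin{defi}
The \textit{Fox ideal} $I_\PP$ is the two-sided ideal of $\Z G$ generated by the coordinates of the elements of $\pi_2(K_\PP)\subseteq C_2$. The integer $d(\PP)\geq 0$ is defined by $\aug(I_\PP)=d(\PP)\Z$.
\end{defi}

\begin{lema}\label{Smith}
Let $d=d(\PP)$.

(i) The natural map $H_2(K_\PP)\otimes\Z_d\to H_2(G)\otimes\Z_d$ is an isomorphism.

(ii) If $H_2(G)$ has nonzero torsion, then $d\neq 0$ and $\Z_d$ is a direct summand of $H_2(G)$.

(iii) Suppose that $G$ is finite and $\chi(K_\PP)>1$. If $\PP$ is efficient, $d$ is the smallest invariant factor of $H_2(G)$. Otherwise $d=1$.
\end{lema}
\begin{proof}
By Hopf's theorem \cite[II.5]{Brown}, $H_2(G)=H_2(K_\PP)/\Sigma$, where $\Sigma$ is the image of the Hurewicz map. This map augments the coordinates. Since $H_2(K_\PP)$ is a direct summand of the group of cellular $2$-chains of $K_\PP$, the number $d$ is the first entry in the Smith normal form of the inclusion $\Sigma\subseteq H_2(K_\PP)$, with $d=0$ if $\Sigma=0$. The three statements follow.
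\end{proof}

\section{Spherical elements and the Reidemeister trace}

In this section a \textit{resolution} is a free resolution $F$ of $\Z$ over $\Z G$ with $F_0,F_1,F_2$ finitely generated. Put $\chi(F)=\rk F_0-\rk F_1+\rk F_2$. Let $I(F)$ be the two-sided ideal generated by the coordinates of the elements of $\ker\partial_2=\operatorname{im}\partial_3$. For each endomorphism $\phi$ of $G$ there is a $\phi$-linear chain map $u:F\to F$ over the identity of $\Z$, which we call a \textit{lift} of $\phi$. Define
$$\rho_F(\phi)=\tr u_0-\tr u_1+\tr u_2\ \in\ \Z G_\phi/I(F).$$

\begin{lema}\label{Lift}
The element $\rho_F(\phi)$ does not depend on the lift.
\end{lema}
\begin{proof}
Two lifts differ by $\partial s+s\partial$, with $s$ a $\phi$-linear map of degree one. Their alternating traces differ by
$$\tr(\partial_1s_0)-\tr(s_0\partial_1+\partial_2s_1)+\tr(s_1\partial_2+\partial_3s_2)=\tr(\partial_3s_2),$$
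and the entries of $\partial_3s_2$ belong to $I(F)$.
\end{proof}

Given a presentation $\PP$, extend $C_*$ to a resolution $F$ and write $\rho_\PP=\rho_F$. Then $I(F)=I_\PP$ and $\chi(F)=\chi(K_\PP)$. We may regard $\rho_\PP(\phi)$ as a coset in $\Z G_\phi$.

\begin{prop}\label{Coset}
The Reidemeister traces of the self-maps of $K_\PP$ which induce $\phi$ are exactly the elements of the coset $\rho_\PP(\phi)$.
\end{prop}
\begin{proof}
Let $f$ induce $\phi$. Since $f_*$ extends to a lift of $\phi$, the trace $R(f)$ lies in the coset.

Let $c_1,\dots,c_m$ be the basis of $C_2$ given by the $2$-cells and let $p_j:C_2\to\Z G$ be the coordinate functions. Choose any $\sigma_1,\dots,\sigma_m\in\pi_2(K_\PP)$. Pinch off a sphere from the $j$-th cell and map it by $\sigma_j$. This gives a map $f'$ which agrees with $f$ on the $1$-skeleton and has $f'_2(c_j)=f_2(c_j)+\sigma_j$. Hence
$$R(f')=R(f)+\sum_j p_j(\sigma_j).$$
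The last sum ranges over the left ideal $I'=\sum_jp_j(\pi_2(K_\PP))$. Now $I_\PP$ is additively generated by the products $\mu\lambda$ with $\mu\in I'$ and $\lambda\in\Z G$. In $\Z G_\phi$ such a product equals $\phi(\lambda)\mu$, which is in $I'$. So $I'$ and $I_\PP$ have the same image in $\Z G_\phi$.
\end{proof}

\begin{teo}\label{Criterion}
Let $X$ be a two-dimensional polyhedron and let $\PP$ be a presentation of $G=\pi_1(X)$ with $X\simeq K_\PP$. If $\rho_\PP(\phi)\neq 0$ for every endomorphism $\phi$ of $G$, then $X$ has the fixed point property. The converse holds if $X$ has no global separating points, and also if $G$ is not a nontrivial free product.
\end{teo}
\begin{proof}
By Proposition \ref{Coset}, $\rho_\PP$ vanishes at some endomorphism if and only if $K_\PP$, or equivalently $X$, has a self-map with Nielsen number zero. This proves the first statement.

Suppose that such a map exists. By Theorem \ref{TeoJiang}(i), $X^+$ has a self-map without fixed points. By Theorem \ref{TeoJiang}(ii), the fixed point property then fails for every polyhedron without global separating points in the homotopy type of $X$. This settles the first case of the converse.

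Note also that $X$ is not rationally acyclic, as it has a self-map with Lefschetz number zero. If $X$ had the fixed point property, it would be a Bing space. When $G$ is not a nontrivial free product, \cite[Proposition 3.6]{BS} would then give a homotopy equivalent Bing space without global separating points, which we have just excluded.
\end{proof}

The next result takes the place of the homotopy classification.

\begin{prop}\label{Invariance}
Suppose that $\Z G$ is Noetherian. If $F$ and $F'$ are resolutions with $\chi(F)=\chi(F')$, then $I(F)=I(F')$ and $\rho_F=\rho_{F'}$.
\end{prop}
\begin{proof}
Let $v:F'\to F$ and $v':F\to F'$ be chain equivalences over the identity of $\Z$. Put $\Lambda=\Z G/I(F)$, and let $E$ and $E'$ be the parts of degree at most $2$ of $\Lambda\otimes_{\Z G}F$ and $\Lambda\otimes_{\Z G}F'$. Since $\Lambda\otimes\partial_3=0$, we have $H_2(E)=H_2(\Lambda\otimes F)$. Therefore the map $E'\to E$ given by $v$ is an isomorphism on $H_0$ and $H_1$, and on $H_2$ it is onto with kernel $B=\operatorname{im}(\Lambda\otimes\partial'_3)$. Its mapping cone, $Z_n=E_n\oplus E'_{n-1}$, thus gives an exact sequence
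$$0\to B\to Z_3\to Z_2\to Z_1\to Z_0\to 0 .$$
The $Z_n$ are free over $\Lambda$, so $B\oplus Z_2\oplus Z_0\cong Z_3\oplus Z_1$. As $\chi(F)=\chi(F')$, this reads $B\oplus\Lambda^N\cong\Lambda^N$ for some $N$. A surjective endomorphism of a Noetherian module is injective, so $B=0$. This means that $I(F')\subseteq I(F)$, and equality follows by symmetry.

If $u$ is a lift of $\phi$ to $F$, then $v'uv$ is a lift to $F'$. In degrees $0$, $1$, $2$ it has the same traces as $uvv'$, which is a lift to $F$. Lemma \ref{Lift} gives $\rho_{F'}(\phi)=\rho_F(\phi)$.
\end{proof}

\begin{defi}
If $G$ is an efficient finite group, we put $\rho_G=\rho_\PP$ for any efficient presentation $\PP$ of $G$. By Proposition \ref{Invariance} the choice of $\PP$ is irrelevant.
\end{defi}

\begin{teo}\label{Finite}
Let $X$ be a compact connected two-dimensional polyhedron with finite fundamental group $G$, and let $k$ be the number of invariant factors of $H_2(G)$. Then $X$ is a Bing space if and only if $k\geq 1$, $\chi(X)=k+1$ and $\rho_G(\phi)\neq 0$ for every endomorphism $\phi$ of $G$.

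Hence a finite group $G$ is the fundamental group of a Bing space if and only if $G$ is efficient, $H_2(G)\neq 0$ and $\rho_G$ never vanishes.
\end{teo}
\begin{proof}
Let $X\simeq K_\PP$. We have $\chi(X)\geq k+1$, and $X$ is rationally acyclic exactly when $\chi(X)=1$. A finite group is not a nontrivial free product, so Theorem \ref{Criterion} applies in both directions.

If $\chi(X)>k+1$, then $d(\PP)=1$ by Lemma \ref{Smith}. For the trivial endomorphism $\phi$ the augmentation identifies $\Z G_\phi$ with $\Z$, so $\Z G_\phi/I_\PP=0$ and $X$ lacks the fixed point property. If $\chi(X)=k+1$, then $\PP$ is efficient and $X$ has the fixed point property if and only if $\rho_G=\rho_\PP$ never vanishes.
\end{proof}

\begin{coro}\label{Polycyclic}
Let $X$ and $Y$ be two-dimensional polyhedra with the same Euler characteristic and the same virtually polycyclic fundamental group $G$. If one of them has the fixed point property, so does the other.
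\end{coro}
\begin{proof}
The ring $\Z G$ is Noetherian \cite{Hall}. Theorem \ref{Criterion} and Proposition \ref{Invariance} give the result unless $G$ is a nontrivial free product. In that case $G=\Z_2*\Z_2$, since $G$ has no nonabelian free subgroup. Then $H_2(G)=0$, so there are no Bing spaces with this group \cite[Theorem 3.4]{BS}, and the fixed point property is equivalent to $\chi=1$.
\end{proof}

\begin{coro}\label{Algorithm}
There is an algorithm which, given a finite connected two-dimensional simplicial complex with finite fundamental group, decides whether it has the fixed point property.
\end{coro}
\begin{proof}
Collapse a maximal tree to obtain $\PP$. Coset enumeration yields the multiplication table of $G$, and hence the list of its endomorphisms. Now $C_*$ is an explicit complex of finitely generated free abelian groups. Finding generators of $I_\PP$, finding a lift of $\phi$ in degrees at most $2$, and testing whether $\rho_\PP(\phi)=0$ all amount to solving systems of linear equations over $\Z$.
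\end{proof}

\section{Groups with abelian or metacyclic retracts}

We first describe a situation in which $\rho_\PP$ reduces to the Lefschetz number.

\begin{defi}
A word $w$ is \textit{special} for $\PP$ if there is a relator $r$ such that $[w,r]$ lies in the normal closure of the other relators. For example, $w$ is special if some relator is a power of $w$.
\end{defi}

\begin{prop}\label{Special}
Suppose that $G$ is finite and is normally generated by words which are special for $\PP$. Let $d=d(\PP)$. Then for every $\phi$ the augmentation identifies $\Z G_\phi/I_\PP$ with $\Z_d$, and
$$\rho_\PP(\phi)=1+\tr(H_2(\phi)\otimes\Z_d).$$
If moreover $\PP$ is efficient and $H_2(G)\neq 0$, then $G$ is the fundamental group of a Bing space if and only if it is a Bing group.
\end{prop}
\begin{proof}
Let $w$ and $r$ be as in the definition and let $c$ be the $2$-cell of $r$. The loop $wrw^{-1}r^{-1}$ lifts to the $1$-cycle $(w-1)\partial c$. By hypothesis this cycle is a combination of the boundaries of the other $2$-cells. So $\pi_2(K_\PP)$ contains an element whose coordinate at $c$ is $w-1$.

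The elements $g$ with $g-1\in I_\PP$ form a normal subgroup, which is therefore $G$. Thus $I_\PP$ contains the augmentation ideal, $\Z G_\phi/I_\PP=\Z_d$, and $\rho_\PP(\phi)$ is the class of $L(f)$ for any $f$ inducing $\phi$. The rest follows from Lemma \ref{Smith} and Theorem \ref{Finite}.
\end{proof}

\begin{coro}
(i) A finite metacyclic group $G$ is the fundamental group of a Bing space if and only if no endomorphism of $G$ acts on $H_2(G)$ as multiplication by $-1$.

(ii) There are no Bing spaces with fundamental group $\mathrm{PSL}(2,p)$, for $p\geq 5$ prime.
\end{coro}
\begin{proof}
(i) If $H_2(G)=0$, both conditions fail. Otherwise take the usual presentation $\langle a,b\mid a^m,\ bab^{-1}a^{-r},\ b^na^{-l}\rangle$, where $m\mid l(r-1)$. It has only one more relator than generators, so it is efficient and $H_2(G)$ is cyclic. The word $a$ is special. So is $b$, because the first two relators imply that $b$ commutes with $a^l$.

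(ii) The group $\mathrm{SL}(2,p)$ has a presentation with two generators and two relators \cite{CR}. Add the relator $w^2$, where $w$ represents an element of order $4$. This presents the simple group $\mathrm{PSL}(2,p)$, whose multiplier is $\Z_2$. The presentation is efficient, and the special word $w$ normally generates. The identity has trace $1=-1$ on $\Z_2$.
\end{proof}

\begin{lema}\label{Metacyclic}
Let $M=\langle a\rangle\rtimes\langle b\rangle$ be split metacyclic, with the presentation $\QQ=\langle a,b\mid a^m,b^n,bab^{-1}a^{-r}\rangle$. Then $H_2(M)\cong H_1(\langle b\rangle;\langle a\rangle)$ and $d(\QQ)=|H_2(M)|$. The automorphism $\theta$ given by $a\mapsto a^{-1}$, $b\mapsto b$ satisfies $\rho_\QQ(\theta)=0$.
\end{lema}
\begin{proof}
Cyclic groups have trivial multiplier and the extension splits, so the Lyndon--Hochschild--Serre spectral sequence gives the isomorphism. By naturality $H_2(\theta)=-1$. Since $H_2(K_\QQ)=\Z$, we have $d(\QQ)=|H_2(M)|$. Both generators are special, and Proposition \ref{Special} gives $\rho_\QQ(\theta)=1-1=0$.
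\end{proof}

We now pass from a retract to the whole group. The argument does not require the retraction to be realized by a retraction of complexes.

\begin{prop}\label{Transfer}
Let $q:G\to H$ be a retraction onto a finite nilpotent subgroup, with inclusion $i:H\to G$. Let $\PP$ and $\QQ$ be presentations of $G$ and $H$ such that every prime dividing $d(\PP)$ divides $d(\QQ)$. If $\theta$ is an automorphism of $H$ with $\rho_\QQ(\theta)=0$, then $\rho_\PP(i\theta q)=0$.
\end{prop}
\begin{proof}
Put $\phi=i\theta q$ and $J=q(I_\PP)$, a two-sided ideal of $\Z H$. Denote also by $i$ and $q$ maps between $K_\QQ$ and $K_\PP$ which induce these homomorphisms, and let $g:K_\QQ\to K_\QQ$ induce $\theta$. Let $D_*$ be the chain complex of the universal cover of $K_\QQ$, and let $\pi=\pi_2(K_\QQ)\subseteq D_2$.

The map $qi$ induces the identity of $H$. So it is based homotopic to a map $\alpha$ which is the identity on the $1$-skeleton. On $\pi$ the map $\alpha_2$ factors through $\pi_2(K_\PP)\subseteq I_\PP C_2$. Hence
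\begin{equation}\label{alpha}
(\alpha_2-1)(D_2)\subseteq\pi,\qquad \alpha_2(\pi)\subseteq JD_2 .
\end{equation}

Every $x\in G$ is twisted conjugate to $\phi(x)=\phi(x)xx^{-1}$, and likewise in $H$. It follows that $q$ induces an isomorphism $\Z G_\phi\to\Z H_\theta$, with inverse induced by $i\theta$. This isomorphism sends $R(igq)$ to $R(qig)=R(\alpha g)$. Indeed, if $(S_{jl})$ and $(V_{lj})$ are the matrices of $ig$ and $q$ in some degree, the traces of $igq$ and $qig$ in that degree are $\sum i\theta(V_{lj})S_{jl}$ and $\sum q(S_{jl})V_{lj}$. So we must show that $R(\alpha g)$ vanishes in $\Z H_\theta/J$.

It suffices to do this after localizing at each prime $p$. Tensor everything with $\OO=\Z_{(p)}$, keeping the notation. Write $H=H_p\times H_{p'}$, with $H_p$ the Sylow $p$-subgroup, and let $e\in\OO H$ be the average of the elements of $H_{p'}$. This is a central idempotent fixed by $\theta$. We can therefore work separately over the rings $e\OO H$ and $(1-e)\OO H$.

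The ring $e\OO H\cong\OO H_p$ is local, and its maximal ideal $\mathfrak m$ consists of the elements with augmentation divisible by $p$. If $p\nmid d(\PP)$, then $eJ$ is the whole ring and there is nothing to prove. Otherwise $p\mid d(\QQ)$, so $eI_\QQ\subseteq\mathfrak m$. By the first inclusion in \eqref{alpha}, the map $\alpha_2$ on $eD_2$ is the identity modulo $\mathfrak m$, and so it is invertible. Its inverse is linear and preserves $eJD_2$. The second inclusion then gives $e\pi\subseteq eJD_2$, that is, $eI_\QQ\subseteq eJ$. Since $R(\alpha g)$ represents $\rho_\QQ(\theta)=0$, it lies in the image of $I_\QQ$. Hence its $e$-component lies in the image of $J$.

Finally put $D'=(1-e)D$ and $\pi'=(1-e)\pi$. As $1-e$ annihilates the trivial module, the sequence $0\to\pi'\to D_2'\to D_1'\to D_0'\to0$ is exact. Choose linear maps $s_j:D'_j\to D'_{j+1}$, $j=0,1$, with $\partial_1s_0=1$ and $\partial_2s_1+s_0\partial_1=1$. Then $1-s_1\partial_2$ maps $D'_2$ into $\pi'$. For the chain map $u=\alpha_*g_*$ on $D'$ we have
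$$\tr u_1=\tr(u_1\partial_2s_1)+\tr(u_1s_0\partial_1)=\tr(u_2s_1\partial_2)+\tr u_0 .$$
So the alternating trace of $u$ equals $\tr\bigl(u_2(1-s_1\partial_2)\bigr)$. The image of this last map is contained in $\alpha_2(\pi')\subseteq JD'_2$, and thus its entries lie in $J$.
\end{proof}

\begin{teo}\label{Retracts}
Let $G$ be a group with a retract $H$ which is a finite direct product of split metacyclic groups. Suppose that $H_2(H)\neq 0$ and that every prime $p$ for which $H_2(G)$ has $p$-torsion divides $|H_2(H)|$. Then there are no Bing spaces with fundamental group $G$.
\end{teo}
\begin{proof}
We begin by shrinking $H$. Consider a factor $\langle a\rangle\rtimes\langle b\rangle$ with $bab^{-1}=a^r$. Write $\langle a\rangle=A'\times A''$, where $A'$ is the product of the Sylow subgroups for the primes dividing $r-1$. Then $A'\rtimes\langle b\rangle$ is a nilpotent retract of this factor. It has the same $H_1$ and $H_2$, because $b-1$ is invertible on $A''$ and so $H_*(\langle b\rangle;A'')=0$. By the K\"unneth formula we may therefore assume that $H$ is nilpotent. Each Sylow subgroup $H_p$ is then a product of split metacyclic $p$-groups.

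If $H_2(H_p)\neq0$, then $H_p$ has a split metacyclic retract $M_p$ with $H_2(M_p)\neq 0$. This is clear if $H_p$ has only one nontrivial factor. Otherwise, retract two of the factors onto nontrivial cyclic groups and let $M_p$ be the product of these. The group $M=\prod M_p$ is a nilpotent split metacyclic retract of $G$, and the same primes divide $|H_2(M)|$ and $|H_2(H)|$.

Suppose that $X$ is a Bing space with fundamental group $G$. As in the proof of \cite[Theorem 3.4]{BS}, express $X$ as an iterated wedge of $1$-simplices and polyhedra without global separating points. Then $G$ is the free product of their fundamental groups. After a conjugation, the finite group $M$ lies in one of these, say $G_1=\pi_1(X_1)$, and it is a retract of $G_1$. The polyhedron $X_1$ is two-dimensional and has no global separating points. Being a retract of $X$, it has the fixed point property.

Let $X_1\simeq K_\PP$. Since $0\neq H_2(M)\subseteq H_2(G_1)\subseteq H_2(G)$, Lemma \ref{Smith}(ii) shows that every prime dividing $d(\PP)$ divides $|H_2(M)|$. By Lemma \ref{Metacyclic} and Proposition \ref{Transfer}, $\rho_\PP$ vanishes at some endomorphism. This contradicts Theorem \ref{Criterion}.
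\end{proof}

\begin{coro}
None of the following is the fundamental group of a Bing space: a finite direct product of split metacyclic groups (for example, of finite abelian and dihedral groups), a finite $p$-group with a non-cyclic abelian retract, or a Coxeter group in which all the exponents $m_{st}$, $s\neq t$, are even or infinite.
\end{coro}
\begin{proof}
Groups with trivial multiplier are covered by \cite[Theorem 3.4]{BS}. For the others we use Theorem \ref{Retracts}. In the first case take $H=G$. In the second, $H_2(G)$ is a $p$-group and the retract has nontrivial multiplier. In the third, $H_2(G)$ is an elementary abelian $2$-group \cite{Howlett}. Some $m_{st}$ is finite, since a free product of copies of $\Z_2$ has trivial multiplier. Killing the generators other than $s,t$ retracts $G$ onto a dihedral group with multiplier $\Z_2$.
\end{proof}

\section{A Bing space whose fundamental group is not a Bing group}

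Let $A=\Z_{25}^2$, with basis $x,y$, and let $C=\langle t\rangle$ be cyclic of order $50$. In this section $G=A\rtimes C$, where $t$ acts by the matrix
$$T=\begin{pmatrix}4&5\\0&4\end{pmatrix}=-1+5D,\qquad D=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Note that $T^c=(-1)^c(1-5cD)$ for all $c\in\Z$, so the action is well defined. We first need an efficient presentation. The way in which the first two relations below do the work of three is borrowed from the efficient presentations of metacyclic groups \cite{Wamsley}.

\begin{lema}\label{Presentation}
The group $G$ is presented by
$$\PP=\langle x,y,t\mid x^{25}=t^{50},\ tx^8t^{-1}=x^7,\ tyt^{-1}=x^5y^4,\ [x,y]=y^{25}\rangle .$$
\end{lema}
\begin{proof}
These relations hold in $G$. Let $\Gamma$ be the group they define. Since $t$ commutes with $x^{25}$, the $25$-th power of the second relation gives $x^{200}=x^{175}$. Hence $x^{25}=t^{50}=1$, and $txt^{-1}=tx^{176}t^{-1}=x^{154}=x^4$.

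The subgroup $N=\langle x,y\rangle$ is normal in $\Gamma$, and $\langle y\rangle$ is normal in $N$. So $[N,N]$ is the cyclic group generated by $z=[x,y]=y^{25}$, and it is normal in $\Gamma$. The automorphism group of a cyclic group is abelian, so $x=[t,x^8]^{-1}$ commutes with $z$. Thus $z$ is central in $N$, and $z^{25}=[x^{25},y]=1$. We compute $tzt^{-1}$ in two ways:
$$[x^4,x^5y^4]=z^{16},\qquad (x^5y^4)^{25}=x^{125}y^{100}[y^4,x^5]^{300}=z^4 .$$
Therefore $z^{12}=1$, and so $z=1$. All the defining relations of $A\rtimes C$ now hold in $\Gamma$.
\end{proof}

Since $T-1$ is invertible, $A=[G,G]$. An endomorphism $\phi$ of $G$ thus restricts to a matrix $B$ on $A$ and induces a map $t\mapsto t^c$ on $G/A=C$. These satisfy
\begin{equation}\label{BT}
BT=T^cB .
\end{equation}
Let $\omega:G\to\{\pm1\}$ be the character with $\omega(t)=-1$. Let $\OO=\Z_{(5)}$, and denote by $\OO^\omega$ the module $\OO$ on which $G$ acts through $\omega$. If $c$ is odd, then $\omega\phi=\omega$ and $\phi$ acts on $H_*(G;\OO^\omega)$.

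\begin{lema}\label{Homology}
(i) $H_2(G)\cong\Z_5$, and $\phi$ acts on it as multiplication by $\det B$.

(ii) $H_2(G;\OO^\omega)\cong\Z_5^2$. If $c$ is odd, $\phi$ acts on it with trace $c\tr B$.
\end{lema}
\begin{proof}
We use the spectral sequence of the split extension $A\to G\to C$, which is natural with respect to $\phi$. The element $t$ acts on $H_2(A)=\bigwedge^2A\cong\Z_{25}$ by $\det T=16$. Recall that $H_*(C;M)=0$ whenever $t-1$ is invertible on $M$.

(i) We have $H_*(C;A)=0$ and $H_2(C)=0$. The differentials leaving the bottom row vanish because the extension splits. Hence $H_2(G)=H_0(C;\bigwedge^2A)=\Z_{25}/15\Z_{25}$, and $\phi$ acts by $\det B$.

(ii) The element $t$ acts on $H_0(A;\OO^\omega)=\OO$ by $-1$ and on $H_2(A;\OO^\omega)=\Z_{25}$ by $-16$. So rows $0$ and $2$ vanish, and $H_2(G;\OO^\omega)=H_1(C;M)$, where $M$ is $A$ with $t$ acting by $-T=1-5D$. The norm acts on $M$ by
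$$\sum_{j=0}^{49}(1-5jD)=50-5\cdot 1225\,D=0 .$$
Thus $H_1(C;M)\cong M^C=5A$. The same computation shows that the inclusion of the trivial module $5A$ in $M$ induces an isomorphism $C\otimes 5A=H_1(C;5A)\to H_1(C;M)$. On $C\otimes5A\cong\Z_5^2$ the map $\phi$ acts as $c\otimes B$.
\end{proof}

\begin{teo}\label{Example}
There is a Bing space of Euler characteristic $2$ whose fundamental group is finite and is not a Bing group. It has a self-map with Lefschetz number zero.
\end{teo}
\begin{proof}
Let $X=K_\PP$, with $\PP$ as in Lemma \ref{Presentation}. Then $\chi(X)=2$, $\PP$ is efficient and $d(\PP)=5$. If $f:X\to X$ induces $\phi$, Lemmas \ref{Smith} and \ref{Homology} give
$$L(f)\equiv1+\det B\pmod 5 .$$
The automorphism $x\mapsto x^2$, $y\mapsto y^2$, $t\mapsto t$ has $\det B=4$. So $G$ is not a Bing group. By Proposition \ref{Coset}, the Lefschetz numbers of the maps inducing this automorphism are all the multiples of $5$, including $0$.

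It remains to prove that every map $f$ with $L(f)=0$ has a fixed point. For such a map $\det B\equiv-1\pmod5$, so $B$ is invertible. Reducing \eqref{BT} modulo $5$ shows that $c$ is odd. Then \eqref{BT} says that $BD\equiv cDB\pmod 5$. Thus $D$ and $cD$ are conjugate modulo $5$, and comparing traces gives $c\equiv1\pmod 5$. Hence $B$ commutes with $D$ modulo $5$, so its reduction is triangular with equal nonzero diagonal entries. We conclude that
$$c\tr B\not\equiv0\pmod 5 .$$

Since $\omega\phi=\omega$, the character $\omega$ defines a homomorphism $\Z G_\phi\to\Z$, and $\omega(R(f))$ is the alternating trace of $f$ on $\OO^\omega\otimes_{\Z G}C_*$. The groups $H_0(X;\OO^\omega)$ and $H_1(X;\OO^\omega)$ are finite. So $\omega(R(f))$ is the trace of $f$ on $H_2(X;\OO^\omega)$, which is a free $\OO$-module of rank $\chi(X)=2$. This module maps naturally onto $H_2(G;\OO^\omega)\cong\Z_5^2$, and the map must become an isomorphism modulo $5$. Therefore $\omega(R(f))\equiv c\tr B\not\equiv 0\pmod5$. It follows that $R(f)\neq0$, and $f$ has a fixed point.
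\end{proof}

Every self-map of this space has positive Nielsen number, so all the polyhedra in its homotopy type have the fixed point property. We do not know whether Question \ref{Q2} has an affirmative answer for nilpotent groups.

\section{Two-complexes with arbitrary fundamental group}

We will reduce the word problem to the fixed point property. Collins and Miller \cite{CM} proved that some group with unsolvable word problem has a finite presentation with aspherical standard complex, and they deduced that asphericity is undecidable. We start from the same group, and we control endomorphisms by amalgamating with the triangle groups
$$\Delta_1=\Delta(2,3,7),\qquad\Delta_2=\Delta(5,11,13),$$
where $\Delta(l,m,n)=\langle a,b,c\mid a^l,b^m,c^n,abc\rangle$. Both groups are perfect. Let $\Delta_j^*$ be the hyperbolic reflection group which contains $\Delta_j$ as its orientation-preserving subgroup. For the standard facts on Fuchsian groups used below, see \cite{ZVC}. Recall that $E\leq\Gamma$ is \textit{malnormal} if $E\cap\gamma E\gamma^{-1}=1$ for all $\gamma\in\Gamma-E$.

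\begin{lema}\label{Triangle}
Let $\Delta$ be $\Delta_1$ or $\Delta_2$.

(i) Every nontrivial endomorphism of $\Delta$ is conjugation by an element of $\Delta^*$.

(ii) For every $N\geq 1$, $\Delta$ has a free subgroup of rank $N$ which is malnormal in $\Delta^*$.

(iii) For the standard complex $K$ of the presentation above, $H_2(K)\to H_2(\Delta)$ is an isomorphism.
\end{lema}
\begin{proof}
(i) The image is nontrivial and perfect. Subgroups of infinite index are free products of cyclic groups, so the image has finite index. It is then a cocompact Fuchsian group whose periods are among the primes $l,m,n$. Being perfect, it has genus zero and no repeated period. Its signature is therefore $(0;l,m,n)$, and comparing areas shows that it is all of $\Delta$. Finitely generated linear groups are Hopfian, so the endomorphism is an automorphism. By the rigidity of triangle groups it is conjugation by an isometry of the hyperbolic plane. Since $l,m,n$ are distinct, the normalizer of $\Delta$ in the isometry group is $\Delta^*$.

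(ii) A non-elementary hyperbolic group with no nontrivial finite normal subgroup contains malnormal free subgroups of every finite rank \cite[Theorem 6.14 and Proposition 4.33]{DGO}. Take one of rank $N+1$ in $\Delta^*$. After a change of basis, at most one basis element reverses orientation. So $N$ of the basis elements generate a free factor contained in $\Delta$. Free factors are malnormal, and malnormality is transitive.

(iii) The map is onto and $H_2(K)=\Z$. Moreover $H_2(\Delta;\Q)=\Q$, because $\Delta$ acts properly on the plane with quotient $S^2$.
\end{proof}

Fix an aspherical presentation of a group $\Gamma$ with unsolvable word problem, with generators $g_1,\dots,g_{n-1}$. Given a word $w$ in these generators, add the generators $g_n,u,v,t_1,\dots,t_n$ and the single relator $[g_n,w]$. Call the resulting group $A_w$. It is generated by the two subgroups
$$F_1=\langle u,v,t_1,\dots,t_n\rangle,\qquad F_2=\langle u,v,t_1g_1,\dots,t_ng_n\rangle .$$
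Killing the $g_i$ shows that each of them is free on the listed elements. Fix, independently of $w$, subgroups $E_j\leq\Delta_j$ of rank $n+2$ as in Lemma \ref{Triangle}(ii), together with bases. Identifying these bases with those of $F_1$ and $F_2$, we form
$$G_w=\Delta_1*_{E_1=F_1}A_w*_{F_2=E_2}\Delta_2 .$$
Let $\PP_w$ be the presentation of $G_w$ consisting of the three given presentations and the $2(n+2)$ identifications. The group $G_w$ is generated by $\Delta_1$ and $\Delta_2$, so it is perfect.

Suppose that $w\neq1$ in $\Gamma$. Then $w$ has infinite order, since a group with a finite aspherical complex is torsion-free. Up to homotopy, the complex of $A_w$ is obtained from that of $\Gamma$ by attaching an annulus along $\pi_1$-injective loops and then wedging with circles. Hence it is aspherical, and $A_w$ is torsion-free.

\begin{lema}\label{Rigid}
If $w\neq1$ in $\Gamma$, every endomorphism $\psi$ of $G_w$ is trivial or inner.
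\end{lema}
\begin{proof}
Consider the action of $G_w$ on the Bass--Serre tree. The group $\Delta_j$ is generated by two elements $a,b$ such that $a$, $b$ and $ab$ have finite order. So $\psi(\Delta_j)$ fixes a vertex \cite[I.6]{Serre}. The other two vertex groups have no elements whose order is one of the three primes of $\Delta_j$. By Lemma \ref{Triangle}(i), either $\psi$ is trivial on $\Delta_j$, or there are $h_j\in G_w$ and $\delta_j\in\Delta_j^*$ with
$$\psi(x)=h_j(\delta_jx\delta_j^{-1})h_j^{-1}\qquad\text{for all }x\in\Delta_j .$$
The subgroup $U=\langle u,v\rangle$ lies in both $\Delta_1$ and $\Delta_2$. So if $\psi$ is trivial on one of them, it is trivial on the other, and hence on $G_w$. Assume from now on that it is trivial on neither.

The group $\psi(U)$ fixes two distinct vertices, with stabilizers $h_1\Delta_1h_1^{-1}$ and $h_2\Delta_2h_2^{-1}$. It therefore fixes an edge at each of them. This means that $\delta_jU\delta_j^{-1}\subseteq\gamma_jE_j\gamma_j^{-1}$ for some $\gamma_j\in\Delta_j$. Since $U\subseteq E_j$ and $E_j$ is malnormal in $\Delta^*_j$, we get $\delta_j\in\Delta_j$. Changing $h_j$, we may assume that $\delta_1=\delta_2=1$. Then $h=h_1^{-1}h_2$ centralizes $U$.

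By malnormality, $U$ fixes at most one edge at each vertex of type $\Delta_1$ or $\Delta_2$. So the subtree fixed by $U$ has just one vertex of type $A_w$, the one with stabilizer $A_w$. The element $h$ preserves this subtree, and hence $h\in A_w$. But $U$ is a nonabelian free group and a free factor of $A_w$, so its centralizer in $A_w$ is trivial. Thus $h_1=h_2$, and $\psi$ is inner.
\end{proof}

\begin{teo}\label{Undecidable}
There is no algorithm which decides whether a finite two-dimensional simplicial complex has the fixed point property.
\end{teo}
\begin{proof}
From $w$ we can construct a triangulation of $K=K_{\PP_w}$, and then the complex $K^+$ of Lemma \ref{Plus}. We claim that $K^+$ has the fixed point property if and only if $w\neq1$ in $\Gamma$.

If $w=1$, the relator $[g_n,w]$ is a consequence of the others. Then $K\simeq K'\vee S^2$ for a subcomplex $K'$. This wedge retracts onto $S^2$, so it lacks the fixed point property. By Theorem \ref{TeoJiang}(ii), so does $K^+$.

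Now let $w\neq1$. Up to homotopy, $K$ is a graph of spaces whose edge spaces are wedges of circles and whose vertex spaces are the complexes of $\Delta_1$, $A_w$ and $\Delta_2$. Each of these spaces has the same homology as its fundamental group in degrees at most $2$, by asphericity or by Lemma \ref{Triangle}(iii). The Mayer--Vietoris sequences and the five lemma show that $H_2(K)\to H_2(G_w)$ is an isomorphism. By Lemma \ref{Rigid}, every self-map of $K$ then induces either zero or the identity on $H_2(K)$. Since $H_1(K)=0$, its Lefschetz number is $1$ or $1+\rk H_2(K)$. The same holds for $K^+$, which therefore has the fixed point property.
\end{proof}

\end{document}
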